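\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\erw}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mO}{\mathcal{O}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\perm}{perm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Two point eigenvalue correlation: a short proof]{A short proof of the
two point eigenvalue correlation formula for Hager's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_h=hD_x+g(x)$ be Hager's non-selfadjoint operator on the circle,
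perturbed by a small Gaussian random matrix. M.~Vogel obtained an
$h$-asymptotic formula for the average $2$-point density of its eigenvalues
inside the pseudospectrum. We give a short and self-contained proof of this
formula, with a smaller remainder. The tools are variation of constants, the
area formula and Laplace's method.
\vskip.3cm
\noindent\textbf{R\'esum\'e.}
M.~Vogel a d\'etermin\'e l'asymptotique de la densit\'e \`a deux points des
valeurs propres de l'op\'erateur de Hager, perturb\'e par une petite matrice
gaussienne. Nous en donnons une preuve courte, fond\'ee sur la variation de la
constante, la formule de l'aire et la m\'ethode de Laplace.
\end{abstract}
\maketitle

\section{Introduction}

For a non-normal operator, the distance to the spectrum gives no upper bound on
the resolvent. Small perturbations can move eigenvalues throughout the region
where the resolvent is large, the pseudospectrum \cite{TrEm}. When the
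perturbation is random, one may ask how the eigenvalues are distributed there.

For semiclassical operators, M.~Hager \cite{Ha06} and M.~Hager and
J.~Sj\"ostrand \cite{HaSj08} proved that a Weyl law holds with high
probability; see also the book \cite{Sj19}. For the model of \cite{Ha06},
M.~Vogel computed the average density of eigenvalues \cite{Vo14} and then the
$2$-point density \cite{Vo17}. Later S.~Nonnenmacher and M.~Vogel \cite{NoVo}
described the limiting local statistics of much more general one-dimensional
operators in terms of Gaussian analytic functions. Their result is a
convergence in distribution at the scale $\sqrt h$, and does not give the
pointwise asymptotics of \cite{Vo17}.

The aim of this paper is to give a simpler proof of the main theorem of
\cite{Vo17}. We first recall its setting.

\medskip
\paragraph{\textbf{Hager's model operator}}
For $0<h\ll1$ and $S^1=\R/2\pi\mathbb{Z}$, let
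\[
 P_h=hD_x+g(x),\qquad D_x=\frac1i\frac{d}{dx},\qquad
 g\in\mathcal{C}^\infty(S^1;\C),
\]
act on $L^2(S^1)$ with domain $H^1(S^1)$. The only critical points of $\Ima g$
are assumed to be a non-degenerate minimum $a$ and a non-degenerate maximum
$b$. We represent them by real numbers with $b-2\pi<a<b$.

\medskip
\paragraph{\textbf{Zone of spectral instability}}
The range of the symbol $p(x,\xi)=\xi+g(x)$ is the strip
$\Sigma=\{\Ima g(a)\le\Ima z\le\Ima g(b)\}$. For $z\in\mathring\Sigma$, the
equation $\Ima g(x)=\Ima z$ has two solutions $x_\pm=x_\pm(z)$ on $S^1$, with
\[
 b-2\pi<x_+<a<x_-<b,\qquad \pm\Ima g'(x_\pm)<0 .
\]
The Lebesgue density of $p_*(d\xi\wedge dx)$ is
\begin{equation}\label{eq:sigma}
 \sigma(z)=\frac1{|\Ima g'(x_+)|}+\frac1{|\Ima g'(x_-)|}.
\end{equation}
We also need the action
\[
 S(z)=\min\Big(\Ima\int_{x_+}^{x_-}(z-g(y))\,dy,\
 \Ima\int_{x_+}^{x_--2\pi}(z-g(y))\,dy\Big)>0 .
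\]

\paragraph{\textbf{Adding a random perturbation}}
With $e^k(x)=(2\pi)^{-1/2}\e^{ikx}$, set
\[
 P_h^\delta=P_h+\delta Q_\alpha,\qquad
 Q_\alpha u=\sum_{|j|,|k|\le C_1/h}\alpha_{j,k}\,(u|e^k)\,e^j .
\]
The vector $\alpha\in\C^N$, $N=(2\lfloor C_1/h\rfloor+1)^2$, has the Gaussian
law $\pi^{-N}\e^{-|\alpha|^2}L(d\alpha)$, where $L$ is the Lebesgue measure.
Note that $\|Q_\alpha\|\le|\alpha|$. As in \cite{Vo17}, we restrict $\alpha$
to the ball $B(0,R)$ with $R=C_2/h$.

\begin{hypo}\label{hyp:1}
The set $\Omega\Subset\mathring\Sigma$ is open and convex. The constants
satisfy $C_1\ge1+\sup_{z\in\Omega,\,x\in S^1}|z-g(x)|$ and $C_2\ge3C_1$.
\end{hypo}

\begin{hypo}\label{hyp:2}
For some fixed $C_0>1$ and $\kappa>13/5$,
\[
 \sqrt h\,\exp\Big(-\frac{\min_{\overline\Omega}S}{C_0h}\Big)<\delta\le h^\kappa .
\]
\end{hypo}

Both hypotheses follow from those of \cite{Vo17}, where $C_0,C_1,C_2$ are
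large and $\kappa>26/5$. Since $\erw\,\e^{|\alpha|^2/2}=2^N$, they imply
\begin{equation}\label{eq:tail}
 \mathbb{P}(|\alpha|\ge R-1)\le2^N\e^{-(R-1)^2/2}=\mO(h^\infty).
\end{equation}

\section{Main results}

The $2$-point intensity measure $\nu$ of the eigenvalues is defined by
\[
 \int\varphi\,d\nu=\erw\Big[\mathbf 1_{B(0,R)}(\alpha)
 \sum_{\substack{z,w\in\mathrm{Spec}(P_h^\delta)\\ z\ne w}}\varphi(z,w)\Big],
 \qquad\varphi\in\mathcal{C}_0(\Omega^2).
\]
We shall see that, in the region studied here, it does not matter whether
eigenvalues are counted with their multiplicities.

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}, and let $h$ be small enough.
There is a smooth function $\sigma_h=\sigma+\mO(h)$ on $\Omega$ with the
following property. Put
\[
 \sigma_h(z,w)=\sigma_h\Big(\frac{z+w}2\Big),\qquad
 K=\sigma_h(z,w)\frac{|z-w|^2}{4h}.
\]
On $\{(z,w)\in\Omega^2;\ |z-w|>h^{3/5}\}$ the measure $\nu$ has a smooth
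Lebesgue density
\[
 D^\delta(z,w;h)=\frac{\Lambda(z,w;h)}{(2\pi h)^2(1-\e^{-2K})},
\]
where, uniformly on this set,
\begin{equation}\label{eq:Lambda}
\begin{split}
 \Lambda={}&\sigma_h(z,z)\sigma_h(w,w)
 +\sigma_h(z,w)^2\big(1+\mO(|z-w|)\big)\e^{-2K}\\
 &+\frac{\sigma_h(z,w)^2\big(1+\mO(|z-w|)\big)}{\e^{K}\sinh K}
 \big(2K^2\coth K-4K\big)+\mO\big(h^\infty+\delta h^{-13/5}\big).
\end{split}
\end{equation}
\end{thm}

This contains the main theorem of \cite[Section 2]{Vo17}. There the formula is
stated for $|z-w|\le1/C$, the last remainder is
$\mO(h^\infty+\delta h^{-16/5})$, and $D^\delta$ carries an extra factor
$1+\mO(\delta h^{-8/5})$ and an extra term $\mO(\e^{-1/(Ch^2)})$. Like
\cite{Vo17}, we treat neither the immediate vicinity of the diagonal nor the
boundary of the pseudospectrum.

\subsection{Asymptotic regimes of the density}
The repulsion and the decoupling found in \cite{Vo17} follow at once.

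\begin{cor}\label{cor:regimes}
Assume in addition that $\delta\le h^{18/5}$. Then
\begin{itemize}
\item for $h^{3/5}<|z-w|\le h^{1/2}$,
\[
 D^\delta(z,w;h)=\frac{\sigma_h(z,w)^3|z-w|^2}{(4\pi)^2h^3}
 \Big(1+\mO\Big(\frac{|z-w|^2}h\Big)\Big);
\]
\item for $|z-w|^2\ge Ch\ln h^{-1}$, with $C$ large enough,
\[
 D^\delta(z,w;h)=\frac{\sigma(z)\sigma(w)+\mO(h)}{(2\pi h)^2}.
\]
\end{itemize}
\end{cor}

\begin{rem}
We keep the overall plan of \cite{Vo17}, which is to express the density
through the permanent of a $2\times2$ matrix and then to compute that matrix.
Such formulas are classical for zeros of Gaussian analytic functions
\cite{Han,BSZ,HKPV}. The proof becomes shorter in three places.
\begin{enumerate}
\item The Grushin problem built from the singular vectors of $P_h-z$ is
replaced by a shooting argument. This gives an explicit function, holomorphic
in $z$, and no spectral gap or approximation of singular vectors is needed.
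Solving the unperturbed equation by variation of constants goes back to
\cite{Ha06}; see also \cite{Sj19}.
\item All the scalar products we need are read off from one function of one
variable, the Laplace transform of a probability measure. This is the
structure of translation invariant Gaussian analytic functions, cf.\
\cite{Fe}. An expansion of Edgeworth type then replaces complex stationary
phase and almost analytic extensions.
\item Pairs of zeros are counted by the area formula, after solving for two of
the Gaussian variables. No regularised delta function appears, and the
$4\times4$ Gramian matrix of \cite{Vo17} need not be shown to be invertible.
For the $1$-point density of perturbed Jordan blocks, integration over the zero
set was used in this way by J.~Sj\"ostrand and M.~Vogel \cite{SjVo}.
\end{enumerate}
Apart from textbook analysis, no result is taken from the literature.
\end{rem}

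\paragraph{\textbf{Organisation of this paper}}
Section \ref{sec:formula} constructs the shooting function and states a
formula for the density, Proposition \ref{prop:formula}. The quantities in
this formula are computed in Sections \ref{sec:laplace} and \ref{sec:gram}.
The formula is proved in Section \ref{sec:count}, and the main results in
Section \ref{sec:end}.

\medskip
\paragraph{\textbf{Notation}}
Scalar products $(\cdot|\cdot)$ are linear in the first argument, and
$X\cdot\alpha$ is the bilinear product on $\C^N$. Positive constants $C$ may
change from line to line. They, and the constants in $\mO$ and $\asymp$, are
independent of $h$, $\delta$ and the points of $\Omega$. Dependence on a
further parameter is shown by a subscript.

\section{A formula for the two-point intensity measure}\label{sec:formula}

\subsection{The unperturbed equation}
For $z\in\C$ and $x,t\in\R$, let
\[
 G_z(x,t)=\exp\Big(\frac ih\int_t^x(z-g(y))\,dy\Big).
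\]
Fix $z_0\in\Omega$, write $x_\pm=x_\pm(z_0)$ and $J=[x_--2\pi,x_-]$, and
identify $L^2(J)$ with $L^2(S^1)$. On $J$, the function $\Ima(z_0-g(y))$ has
the sign of $y-x_+$, and its modulus is at least $1/C$ times the distance from
$y$ to $\{x_--2\pi,x_+,x_-\}$. So if $x\in J$, if $t$ lies between $x_+$ and
$x$, and if $|z-z_0|<\sqrt h$, then
\begin{equation}\label{eq:gauss}
 |G_z(x,t)|\le\exp\Big(-\frac{(x-t)^2}{Ch}+\frac{|z-z_0|\,|x-t|}{h}\Big)
 \le C'\e^{-(x-t)^2/(C'h)}.
\end{equation}
For these $z$, define two functions on $S^1$ and an operator on $L^2(J)$ by
\begin{gather*}
 u_z(x)=G_z(x,x_+)\quad(x\in J),\qquad
 v_z(t)=G_z(x_-,t)\quad(x_+\le t<x_++2\pi),\\
 E_zf(x)=\frac ih\int_{x_+}^xG_z(x,t)f(t)\,dt .
\end{gather*}
By periodicity, $v_z(t)=G_z(x_--2\pi,t)$ for $x_--2\pi\le t<x_+$. Thus
\eqref{eq:gauss} bounds $u_z$ and $v_z$ by Gaussians of width $\mO(\sqrt h)$
centred at $x_+$ and $x_-$ respectively. Together with Young's inequality, it
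gives
\begin{equation}\label{eq:norms}
 \|u_z\|,\ \|v_z\|=\mO(h^{1/4}),\qquad\|E_z\|=\mO(h^{-1/2}).
\end{equation}

Let $I=[b-2\pi,a]\times[a,b]$, with coordinates $(x,t)$, and let $s=t-x$. For
every $z\in\Omega$ we define, in $L^2(I)$,
\begin{equation}\label{eq:XY}
 X_z=\frac{G_z}{\|G_z\|},\qquad
 Y_z=\frac{s-\langle s\rangle_z}{\sqrt h}\,X_z,\qquad
 \text{where }\langle s\rangle_z=\int_Is\,|X_z|^2 .
\end{equation}
Then $Y_z\perp X_z$. The smooth function in Theorem \ref{thm:main} will be
\[
 \sigma_h(z):=2\|Y_z\|^2 .
\]
On $I$ we have $u_z(x)v_z(t)=G_z(x,t)/G_z(x_+,x_-)$. For $z=z_0$ the modulus
of this function is at least $1/C$ within distance $\sqrt h$ of $(x_+,x_-)$,
so its norm is $\asymp\sqrt h$. The Gaussian bounds then give
$\langle s\rangle_{z_0}=x_--x_++\mO(\sqrt h)$ and $\|Y_{z_0}\|=\mO(1)$. Since
$G_z=\e^{-i(z-z_0)s/h}G_{z_0}$, it follows that, for $|z-z_0|<\sqrt h$,
\begin{equation}\label{eq:uv}
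 u_z(x)v_z(t)=c(z)\,\e^{-i(z-z_0)(s-\langle s\rangle_{z_0})/h}X_{z_0}(x,t)
 \quad\text{on }I,
\end{equation}
where $c$ is holomorphic and $|c(z)|\asymp\sqrt h$.

For $f\in L^2(I)$, let $\widehat f\in\C^N$ be the vector of Fourier
coefficients
\[
 \widehat f_{j,k}=\int_If(x,t)\,\overline{e^k(x)}\,e^j(t)\,dx\,dt,
 \qquad|j|,|k|\le C_1/h .
\]

\begin{lem}\label{lem:fourier}
If $z,w\in\Omega$ and $f_1,f_2\in\{X_z,Y_z,X_w,Y_w\}$, then
$(\widehat f_1|\widehat f_2)=(f_1|f_2)+\mO(h^\infty)$.
\end{lem}

\begin{proof}
By Parseval's identity, it is enough to show that the omitted Fourier
coefficients of $X_z$ and $Y_z$ have $\ell^2$ norm $\mO(h^\infty)$. Take
$z_0=z$. Both functions are linear combinations, with coefficients
$\mO(h^{-1})$, of the products $x^\mu u_z(x)\,t^{\mu'}v_z(t)$ with
$\mu,\mu'\in\{0,1\}$. For $|k|>C_1/h$ we have $|z-g-hk|\ge(1+h|k|)/C$ and
\[
 u_z\e^{-ikx}=(z-g-hk)^{-1}hD_x(u_z\e^{-ikx}).
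\]
Integrate by parts $n$ times. The boundary terms are exponentially small by
\eqref{eq:gauss}, and we get
\[
 \int_{b-2\pi}^ax^\mu u_z(x)\e^{-ikx}\,dx=\mO_n\big(h^n(1+h|k|)^{-1}\big).
\]
The same argument applies to $t^{\mu'}v_z$ on $[a,b]$. It remains to square
and sum.
\end{proof}

\subsection{A shooting function for the perturbed operator}
Put $\varepsilon=\delta h^{-5/2}+\e^{-1/(Ch)}$, with $C$ large enough.

\begin{prop}\label{prop:shoot}
For every $z_0\in\Omega$ there is a holomorphic function $F(z,\alpha)$ on
$\{|z-z_0|<\sqrt h\}\times B(0,5R)$ which vanishes exactly when $z$ is an
eigenvalue of $P_h^\delta$. Simple zeros of $F(\cdot,\alpha)$ are
algebraically simple eigenvalues. Uniformly in $\alpha$,
\begin{equation}\label{eq:F}
 F(z_0,\alpha)=\widehat X_{z_0}\cdot\alpha+\mO(\varepsilon),\qquad
 i\sqrt h\,\partial_zF(z_0,\alpha)=\widehat Y_{z_0}\cdot\alpha+\mO(\varepsilon).
\end{equation}
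\end{prop}

\begin{proof}
By variation of constants, $f\in H^1(J)$ solves $(P_h^\delta-z)f=0$ on $J$ if
and only if $f=f(x_+)u_z-\delta E_zQ_\alpha f$. Since
$\|\delta E_zQ_\alpha\|=\mO(\delta h^{-3/2})\le1/2$, the solutions are the
multiples of
\[
 f_z=(1+\delta E_zQ_\alpha)^{-1}u_z,
\]
which is holomorphic in $(z,\alpha)$ with values in $H^1(J)$. Hence $z$ is an
eigenvalue exactly when the jump $[f_z]:=f_z(x_-)-f_z(x_--2\pi)$ vanishes. The
solutions of $(P_h^\delta-z)f=f_z$ on $J$ are
$\partial_zf_z+\C f_z$. At a simple zero of $[f_z]$ none of them is periodic,
so the eigenvalue is algebraically simple.

Define $F=\dfrac{ih}{\delta c(z)}[f_z]$. From
$f_z=u_z-\delta E_zQ_\alpha f_z$ we obtain
\[
 F=\frac{ih}{\delta c(z)}[u_z]+\frac1{c(z)}\int_Jv_z\,Q_\alpha f_z\,dt .
\]
We have $|[u_z]|\le2\exp(-S(z_0)/h+2\pi/\sqrt h)$, so the first term is
$\mO(\e^{-1/(Ch)})$ by Hypothesis \ref{hyp:2}. In the second term, by
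\eqref{eq:norms}, replacing $f_z$ by $u_z$ produces an error
\[
 \mO\big(h^{-1/2}\,\|v_z\|\,\delta\|Q_\alpha\|^2\|E_z\|\,\|u_z\|\big)
 =\mO(\delta h^{-5/2}).
\]
Finally, $u_z(x)v_z(t)$ is exponentially small on the part of $S^1\times S^1$
outside $I$. So \eqref{eq:uv} yields
\[
 F(z,\alpha)=\big(\e^{-i(z-z_0)(s-\langle s\rangle_{z_0})/h}X_{z_0}\big)^{\wedge}
 \cdot\alpha+\mO(\varepsilon),\qquad|z-z_0|<\sqrt h .
\]
Cauchy's inequality in $z$ gives \eqref{eq:F}.
\end{proof}

\subsection{Counting zeros}
For $z\ne w$ in $\Omega$, let $r=(X_z|X_w)$. Let $\Gamma$ be the Gramian matrix
of the orthogonal projections of $Y_z$ and $Y_w$ onto $\{X_z,X_w\}^\perp$. Its
permanent is $\perm\Gamma=\Gamma_{11}\Gamma_{22}+|\Gamma_{12}|^2=\mO(1)$.

\begin{prop}\label{prop:formula}
On $\{(z,w)\in\Omega^2;\ |z-w|>h^{3/5}\}$ the measure $\nu$ has a smooth
density, and
\[
 D^\delta(z,w;h)=
 \frac{\perm\Gamma+\mO(h^\infty+\delta h^{-13/5})}{\pi^2h^2(1-|r|^2)} .
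\]
\end{prop}

\section{Laplace's method}\label{sec:laplace}

Fix $m\in\Omega$ and write $x_\pm=x_\pm(m)$. We study the entire function
\begin{equation}\label{eq:M}
 M(\tau)=\int_I\e^{\tau\ell}\,|X_m|^2,\qquad
 \ell=\frac{s-(x_--x_+)}{\sqrt h},
\end{equation}
and its logarithm $\psi=\ln M$, normalised by $\psi(0)=0$. Note that
$\sigma_h(m)=2\psi''(0)$.

\begin{prop}\label{prop:laplace}
The following hold uniformly in $m\in\Omega$.
\begin{enumerate}
\item[(i)] $\sigma_h(m)=\sigma(m)+\mO(h)$.
\item[(ii)] There is a number $\gamma=\mO(1)$ such that, for every
$\lambda\ge1$ and $h<h_0(\lambda)$, the function $\psi$ is holomorphic on the
disc $|\tau|^2\le\lambda\ln h^{-1}$ and satisfies there
\[
 |2\psi''(\tau)-\sigma_h(m)-\gamma\sqrt h\,\tau|\le h^{4/5}.
\]
\item[(iii)] For $\xi\in\R$, $0\le j\le2$ and every $n$, we have
$M^{(j)}(i\xi)=\mO_n(\e^{-\xi^2/C}+h^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
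We have $|G_m|^2=\e^{2f/h}$ with $f(x,t)=\Ima\int_x^t(m-g)$. The point
$\rho=(x_+,x_-)$ is a critical point of $f$, with Hessian
$-\mathrm{diag}(g_+,g_-)$, where $g_\pm=|\Ima g'(x_\pm)|$. By the first
inequality in \eqref{eq:gauss}, $f-f(\rho)\le-|\cdot-\rho|^2/C$ on $I$.

Substitute $(x,t)=\rho+\sqrt h\,y$, so that $\ell=y_2-y_1$. The density
$|X_m|^2$ is proportional to the value at $\vartheta=\sqrt h$ of
\[
 W(\vartheta,y)=\exp\big(2\vartheta^{-2}(f(\rho+\vartheta y)-f(\rho))\big).
\]
The exponent equals $2\int_0^1(1-\mu)f''(\rho+\mu\vartheta y)[y,y]\,d\mu$. It
is therefore smooth in $\vartheta\in[0,\sqrt h]$, with derivatives
polynomially bounded in $y$. It is also at most $-|y|^2/C$, since $I$ is
convex. Taylor's formula at $\vartheta=0$ gives, for every $n\ge2$,
\[
 W(\sqrt h,y)=\e^{-g_+y_1^2-g_-y_2^2}
 \Big(1+\sum_{j=1}^{n-1}h^{j/2}\widetilde p_j(y)\Big)
 +\mO_n\big(h^{n/2}\e^{-|y|^2/C}\big).
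\]
The $\widetilde p_j$ are polynomials, $\widetilde p_1$ is a homogeneous cubic,
and $C$ does not depend on $n$. When $\rho+\sqrt h\,y\notin I$ we have
$|y|\ge1/(C\sqrt h)$, so the expansion remains true with $0$ on the left.

Multiply by $\e^{\tau(y_2-y_1)}$ and integrate over $\R^2$. Since
$1/g_++1/g_-=\sigma(m)$, we get for all $\tau\in\C$
\begin{equation}\label{eq:edge}
 c_hM(\tau)=\e^{\sigma(m)\tau^2/4}\Big(1+\sum_{j=1}^{n-1}h^{j/2}p_j(\tau)\Big)
 +\mO_n\big(h^{n/2}\e^{C(\Rea\tau)^2}\big).
\end{equation}
Here $c_h$ is a constant, the $p_j$ are polynomials with coefficients
$\mO_j(1)$, and $p_1$ is odd of degree at most $3$. Taking $\tau=0$ shows that
$c_h=1+\mO(h)$.

Cauchy's inequalities on the unit disc around $i\xi$ give (iii). On
$|\tau|\le1$, \eqref{eq:edge} gives
$\psi=\sigma(m)\tau^2/4+\sqrt h\,p_1+\mO(h)$, and (i) follows because
$p_1''(0)=0$.

Finally let $|\tau|\le1+(\lambda\ln h^{-1})^{1/2}$. Then $\e^{|\tau|^2}$ is
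bounded by a power of $h^{-1}$, and each $p_j(\tau)$ by a power of
$\ln h^{-1}$. Choosing $n$ large in terms of $\lambda$, we see from
\eqref{eq:edge} that $M$ has no zero on this disc for small $h$, and that
\[
 \psi(\tau)=\sigma(m)\tau^2/4+\sqrt h\,p_1(\tau)+\mO_\lambda(h^{9/10}).
\]
Cauchy's inequalities and (i) give (ii), with $\gamma\tau=2p_1''(\tau)$.
\end{proof}

\section{Gramian matrix}\label{sec:gram}

Let $z,w\in\Omega$, let $K$ be as in Theorem \ref{thm:main}, and put
\[
 m=\frac{z+w}2,\qquad d=|z-w|,\qquad q=\e^{-2K},\qquad\mu=\frac{2K}{1-q}.
\]
Then $\max(1,2K)\le\mu\le1+2K$.

\begin{prop}\label{prop:gram}
For $d>h^{3/5}$,
\begin{gather}
 1-|r|^2=(1-q)\big(1+\mO(dq+h^\infty)\big),\label{eq:det}\\
 4\perm\Gamma=\sigma_h(z)\sigma_h(w)
 +\sigma_h(m)^2\big(q-4q\mu+q(1+q)\mu^2\big)+\mO(dq\mu^2+h^\infty).
 \label{eq:perm}
\end{gather}
In particular, $1-|r|\ge h^{1/5}/C$.
\end{prop}

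\begin{proof}
As $Y_z\perp X_z$, the projection of $Y_z$ onto the span of $X_z$ and $X_w$ is
the vector $(1-|r|^2)^{-1}(Y_z|X_w)(X_w-\overline rX_z)$, and similarly for
$Y_w$. Hence
\begin{equation}\label{eq:Gamma}
\begin{gathered}
 \Gamma_{11}=\frac{\sigma_h(z)}2-\frac{|(Y_z|X_w)|^2}{1-|r|^2},\qquad
 \Gamma_{22}=\frac{\sigma_h(w)}2-\frac{|(X_z|Y_w)|^2}{1-|r|^2},\\
 \Gamma_{12}=(Y_z|Y_w)+\frac{\overline r\,(Y_z|X_w)(X_z|Y_w)}{1-|r|^2}.
\end{gathered}
\end{equation}
Write $z-w=\sqrt h(\xi+i\eta)$ with $\xi,\eta$ real, and take $\ell$, $M$,
$\psi$ from \eqref{eq:M}. The functions $X_z$ and $X_w$ are constant multiples
of $\e^{(\eta-i\xi)\ell/2}X_m$ and $\e^{-(\eta-i\xi)\ell/2}X_m$. Therefore
\begin{equation}\label{eq:tilt}
\begin{gathered}
 X_z\overline{X_w}=\theta\,\e^{-i\xi\ell}|X_m|^2,\qquad
 \theta\in\C,\quad|\theta|^2=\e^{-\psi(\eta)-\psi(-\eta)},\\
 Y_z=(\ell-\psi'(\eta))X_z,\qquad Y_w=(\ell-\psi'(-\eta))X_w,\\
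 \sigma_h(z)=2\psi''(\eta),\qquad\sigma_h(w)=2\psi''(-\eta).
\end{gathered}
\end{equation}
Fix a large $\lambda$. We prove \eqref{eq:det} and \eqref{eq:perm} for
$h<h_0(\lambda)$, with $\mO_\lambda(h^{\lambda/C-1})$ in place of
$\mO(h^\infty)$ and with all other constants independent of $\lambda$. This
suffices, since $\lambda$ is arbitrary.

\smallskip
\emph{Long range: $d^2\ge\lambda h\ln h^{-1}$.} For real $|\tau|\le|\eta|$,
the number $2\psi''(\tau)$ is the value of $\sigma_h$ at a point of the
segment $[w,z]$, so it is at least $1/C$. Thus $|\theta|\le\e^{-\eta^2/C}$. By
\eqref{eq:tilt}, each of $r$, $(Y_z|X_w)$, $(X_z|Y_w)$ and $(Y_z|Y_w)$ is a
linear combination of the numbers $\theta M^{(j)}(-i\xi)$, $j\le2$. The
coefficients are $\mO(h^{-1})$, because $\ell=\mO(h^{-1/2})$. By Proposition
\ref{prop:laplace}(iii), all four are $\mO_\lambda(h^{\lambda/C-1})$. The same
bound holds for $q\mu^2$, and the claim follows from \eqref{eq:Gamma}.

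\smallskip
\emph{Short range: $d^2<\lambda h\ln h^{-1}$.} Now Proposition
\ref{prop:laplace}(ii) applies on the disc $|\tau|\le d/\sqrt h$, which
contains $\pm i\xi$ and $\pm\eta$. Write $\sigma_h$ for $\sigma_h(m)$. In
\[
 \ln|r|^2=\psi(i\xi)+\psi(-i\xi)-\psi(\eta)-\psi(-\eta)
\]
only the even part of $\psi$ occurs, so the term containing $\gamma$ drops
out:
\[
 \ln|r|^2=-\tfrac12\big(\sigma_h+\mO(h^{4/5})\big)(\xi^2+\eta^2)
 =-2K+\mO(h^{4/5}K).
\]
Since $\mu=\mO(\lambda\ln h^{-1})$, we have $h^{4/5}\mu\le h^{3/5}<d$ for small
$h$. Hence
\[
 |r|^2=q(1+\mO(d)),\qquad1-|r|^2=(1-q)(1+\mO(dq)),
\]
which proves \eqref{eq:det}.

Next put $a_1=\psi'(-i\xi)-\psi'(\eta)$ and $a_2=\psi'(-i\xi)-\psi'(-\eta)$. By
\eqref{eq:tilt},
\[
 (Y_z|X_w)=ra_1,\qquad(X_z|Y_w)=ra_2,\qquad
 (Y_z|Y_w)=r\big(\psi''(-i\xi)+a_1a_2\big).
\]
On the disc we have $2\psi''=\sigma_h(1+\mO(d))$. So $\sigma_h(z)$ and
$\sigma_h(w)$ equal $\sigma_h(1+\mO(d))$, and
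\[
 a_1=\tfrac12\sigma_h(-i\xi-\eta)(1+\mO(d)),\qquad
 a_2=\tfrac12\sigma_h(-i\xi+\eta)(1+\mO(d)).
\]
Each of $|a_1|^2$, $|a_2|^2$ and $-a_1a_2$ therefore equals
$\sigma_hK(1+\mO(d))$, and \eqref{eq:Gamma} becomes
\begin{gather*}
 2\Gamma_{11}=\sigma_h(z)-\sigma_hq\mu(1+\mO(d)),\qquad
 2\Gamma_{22}=\sigma_h(w)-\sigma_hq\mu(1+\mO(d)),\\
 2\Gamma_{12}=2r\Big(\psi''(-i\xi)+\frac{a_1a_2}{1-|r|^2}\Big)
 =r\sigma_h\big(1-\mu+\mO(d\mu)\big).
\end{gather*}
Multiplying out,
\[
 4\perm\Gamma=\sigma_h(z)\sigma_h(w)
 +\sigma_h^2\big(-2q\mu+q^2\mu^2+q(1-\mu)^2\big)+\mO(dq\mu^2),
\]
which is \eqref{eq:perm}.

The last assertion follows from \eqref{eq:det}, because $dq=\mO(\sqrt h)$ and
$K\ge h^{1/5}/C$.
\end{proof}

\section{Proof of Proposition \ref{prop:formula}}\label{sec:count}

We use the area formula \cite[3.2.5]{Fed} in the following form. If
$U\subset\C^2$ is open, $\beta:U\to\C^2$ is holomorphic and $f\ge0$ is a Borel
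function on $U$, then
\begin{equation}\label{eq:area}
 \int_{\C^2}\sum_{Z\in\beta^{-1}(y)}f(Z)\,L(dy)
 =\int_Uf(Z)\,|\det\partial_Z\beta|^2\,L(dZ).
\end{equation}
Fix $Z_0=(z_1,z_2)\in\Omega^2$ with $|z_1-z_2|>h^{3/5}$. We construct a smooth
density near $Z_0$ and evaluate it at $Z_0$. This is enough, since continuous
densities of $\nu$ agree wherever they are both defined.

Let $F_j$ be the function given by Proposition \ref{prop:shoot} for the point
$z_j$. Write $X_j=X_{z_j}$, $Y_j=Y_{z_j}$, and
$F(Z,\alpha)=(F_1(z,\alpha),F_2(w,\alpha))$ for $Z=(z,w)$.

\medskip
\noindent\textbf{Solving for two variables.}
By Lemma \ref{lem:fourier} and Proposition \ref{prop:gram}, the Gramian matrix
$A$ of $\widehat X_1,\widehat X_2$ satisfies
\[
 \|A^{-1}\|=\mO(h^{-1/5}),\qquad\det A=(1-|r|^2)(1+\mO(h^\infty)).
\]
Choose unitary coordinates
$\alpha=(\widetilde\alpha,\alpha')\in\C^2\times\C^{N-2}$ in which
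$(\widehat X_1\cdot\alpha,\widehat X_2\cdot\alpha)=B\widetilde\alpha$. Then
$BB^*=A$, so $\|B^{-1}\|=\mO(h^{-1/10})$. Put
$\varepsilon_1=h^{-1/10}\varepsilon$, which tends to $0$ by Hypothesis
\ref{hyp:2}. By \eqref{eq:F} and continuity, $Z_0$ has an open neighbourhood
$U\subset\Omega^2$, disjoint from the diagonal and of a size that may depend
on $h$ and $\delta$, such that
\[
 B^{-1}F(Z,\alpha)=\widetilde\alpha-T(Z,\alpha),\qquad
 T=\mO(\varepsilon_1)\quad\text{on }U\times B(0,4R).
\]
Cauchy's inequalities give $\partial_\alpha T=\mO(\varepsilon_1)$ on
$U\times B(0,3R)$. For $|\alpha'|<2R$, the map $T(Z,\cdot,\alpha')$ is
therefore a contraction of the ball $|\widetilde\alpha|\le2R$. Its fixed point
$\beta(Z,\alpha')$ is holomorphic by the implicit function theorem, and
$\beta$ and $\partial_{\alpha'}\beta$ are $\mO(\varepsilon_1)$.

For $\alpha\in B(0,R)$, a point $Z\in U$ is thus a pair of eigenvalues if and
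only if $\widetilde\alpha=\beta(Z,\alpha')$. Differentiating
$F(Z,\beta,\alpha')=0$ with respect to $Z$ gives
\begin{equation}\label{eq:jac}
 |\det\partial_Z\beta|^2
 =\frac{|\partial_zF_1\,\partial_wF_2|^2}{|\det\partial_{\widetilde\alpha}F|^2}
 =\frac{|\partial_zF_1\,\partial_wF_2|^2}{\det A}\,(1+\mO(\varepsilon_1)).
\end{equation}

\medskip
\noindent\textbf{The density.}
In the definition of $\nu$, integrate first over $\widetilde\alpha$ and apply
\eqref{eq:area} to $\beta(\cdot,\alpha')$. By Fubini's theorem, $\nu$ has on
$U$ the density
\begin{equation}\label{eq:dens}
 D^\delta(Z)=\pi^{-N}\int_{|\alpha'|^2+|\beta|^2<R^2}
 |\det\partial_Z\beta|^2\,\e^{-|\beta|^2-|\alpha'|^2}\,L(d\alpha').
\end{equation}
Apply \eqref{eq:area} also to the indicator function of
$\{\det\partial_Z\beta=0\}$. In view of \eqref{eq:jac}, this shows that almost
surely no pair in $U$ contains a multiple zero. So multiplicities play no
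role.

The domain of integration in \eqref{eq:dens} contains the ball
$|\alpha'|\le R-1$, and outside this ball $|\alpha'|^2+|\beta|^2$ has a
positive radial derivative. In polar coordinates $\alpha'=\varrho\omega$ the
domain is therefore $\{\varrho<\varrho_0(Z,\omega)\}$, where $\varrho_0$ is
smooth by the implicit function theorem. Hence $D^\delta$ is smooth on $U$.

\medskip
\noindent\textbf{The value at $Z_0$.}
Let $l_j(\alpha')=\widehat Y_j\cdot(0,\alpha')$. Since
$\|\widehat Y_j\|=\mO(1)$ and $\beta=\mO(\varepsilon_1)$, \eqref{eq:F} gives
\[
 i\sqrt h\,(\partial_zF_j)(z_j,\beta,\alpha')=l_j(\alpha')+\mO(\varepsilon_1).
\]
For a standard Gaussian vector $\alpha'$, the $l_j$ are centred complex
Gaussian variables of bounded variance. Insert this and \eqref{eq:jac} in
\eqref{eq:dens}. By \eqref{eq:tail} and the Cauchy--Schwarz inequality, the
complement of the domain of integration contributes $\mO(h^\infty)$ to
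$\erw|l_1l_2|^2$. Thus
\[
 D^\delta(Z_0)=\frac{\erw|l_1l_2|^2+\mO(\varepsilon_1+h^\infty)}{\pi^2h^2\det A}.
\]
The covariance matrix of $(l_1,l_2)$ is the Gramian matrix of the projections
of $\widehat Y_1,\widehat Y_2$ onto $\{\widehat X_1,\widehat X_2\}^\perp$. It
equals $\Gamma+\mO(h^\infty)$, by Lemma \ref{lem:fourier} and the bound on
$A^{-1}$. Wick's formula gives
\[
 \erw|l_1l_2|^2=\erw|l_1|^2\,\erw|l_2|^2+|\erw\,l_1\overline{l_2}|^2
 =\perm\Gamma+\mO(h^\infty).
\]
As $\varepsilon_1=\delta h^{-13/5}+\mO(h^\infty)$, the proposition is proved.
\qed

\section{Proof of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:laplace}(i) gives $\sigma_h=\sigma+\mO(h)$. In the
notation of Section \ref{sec:gram}, let
\[
 H=q(1+q)\mu^2-4q\mu=\frac{2K^2\coth K-4K}{\e^K\sinh K};
\]
the two expressions agree because $\e^K\sinh K=(1-q)/(2q)$ and
$\coth K=(1+q)/(1-q)$. By Propositions \ref{prop:formula} and \ref{prop:gram},
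the density is smooth, and $\Lambda=(2\pi h)^2(1-q)D^\delta$ satisfies
\begin{equation}\label{eq:final}
 \Lambda=\sigma_h(z)\sigma_h(w)+\sigma_h(m)^2(q+H)
 +\mO(dq\mu^2)+\mO(h^\infty+\delta h^{-13/5}).
\end{equation}
If $\mu\le8$ then $q\mu^2\le64q$, and if $\mu\ge8$ then $q\mu^2\le2H$. So the
term $\mO(dq\mu^2)$ can be written as $\mO(d)\,q+\mO(d)\,H$, and
\eqref{eq:final} becomes \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regimes}]
The last remainder in \eqref{eq:final} is now $\mO(h)$. If
$d^2\ge Ch\ln h^{-1}$ with $C$ large, then $q\mu^2=\mO(h)$, which gives the
second statement. If $h^{3/5}<d\le h^{1/2}$, then $K=\mO(1)$ and
$d\le d^6/h^3=\mO(K^3)$. Since
$1+q+H=(1-q\mu)^2+q(1-\mu)^2=2K^2+\mO(K^3)$, we get
$\Lambda=2\sigma_h(m)^2K^2(1+\mO(K))$. Dividing by $(2\pi h)^2(1-q)$ gives the
first statement.
\end{proof}

\end{document}
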